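\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rev}{\mathtt{Rev}}

\begin{document}

\title[Optimal checkpointing on meshes]{Optimal checkpointing for adjoints of explicit schemes on meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The tradeoff between memory and recomputation is determined for discrete
adjoints of explicit time stepping schemes on quasi-uniform meshes, when
arbitrary sets of spacetime values may be checkpointed. For $n^d$ cells,
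about $n$ time steps, and memory proportional to one state, the optimal
number of forward sweeps is shown to be $\log_{d+1}\log n+O(1)$. The memory
needed for each fixed number of sweeps is identified up to a constant factor.
Matching upper and lower bounds are also obtained for all longer simulations.
\end{abstract}

\maketitle

\section{Introduction}

Adjoint methods differentiate the output of a time dependent simulation by
going through its steps backward. They need the forward solution in reverse
order, and that solution is often too large to keep. The usual remedy is to
store a few checkpoints and recompute the rest. With $s$ stored states,
Griewank's binomial schedule~\cite{Gri92} reverses $T$ steps while performing
each of them at most $\beta(T,s)$ times, where
\[
  \beta(z,s)=\min\Big\{r\in\ZZ:\ r\ge0,\ \binom{r+\lfloor s\rfloor}{r}\ge z\Big\}.
\]
This schedule is optimal for a chain of indivisible
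steps~\cite{GW00,GPR96}, and it is a standard tool in applications such as
seismic imaging~\cite{Sym07}. The theory of chains has since been extended to
an unknown number of steps, to two levels of storage, and to multistage
methods~\cite{AHHR16,Mad23,SW10,ZC21}. A step of an explicit scheme, however,
is not indivisible. Each cell is updated from its neighbors alone, so a
checkpoint could be any set of values scattered in spacetime, and different
regions could be reversed at different rates. Finding an optimal reversal of a
general computational graph is NP-hard~\cite{Nau09}, and the methods designed
for general graphs~\cite{KPSVW19,KIWAK19} do not tell us what the optimum is
on a mesh. In particular, to our knowledge it has remained open whether some
schedule delivers the gradient within a constant factor of both the work and
the memory of the simulation.

This paper shows that no schedule does, and determines the optimal tradeoff,
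which is nevertheless far better than the binomial one. The closest earlier
work comes from sequence alignment. Chao~\cite{Cha94,Cha98} combined the
forward and backward passes over a two-dimensional dynamic programming table
in linear space with a doubly logarithmic overhead. Our upper bound rests on
the same idea, that a smaller block can be cut into more pieces within the
same memory. Checkpoints along two axes have also been used in training
sequence models~\cite{Lee24}. To carry the idea to unstructured meshes in any
dimension we cut along sloped causal fronts, which are familiar from loop
tiling~\cite{FS05,IT88} and spacetime meshing~\cite{EGSU05}. Our main
contribution is the matching lower bound, which holds for every choice of
checkpoints and every order of reversal. As in the input/output bounds of Hong
and Kung~\cite{HK81}, we cut a schedule into intervals and apply an
isoperimetric inequality. The new ingredient is to classify each evaluation of
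a value by how long it precedes the reversal of that value. Lower bounds from
different scales can then be added.

The setting is fixed in Section~\ref{sec:model}. There are $N\approx n^d$
cells and $T\ge n$ time steps, and $R(s)$ denotes the least number of forward
sweeps with which the adjoint can be computed while storing $sN$ cell values.
In Section~\ref{sec:upper} we construct schedules from nested tilings. When
$T=n$, they need only $r$ sweeps once $s$ is of the order of
\[
  s_r=n^{d/((d+1)^r-1)} .
\]
In three space dimensions, two, three and four sweeps thus need the memory of
about $n^{1/5}$, $n^{1/21}$ and $n^{1/85}$ states. The binomial schedule needs
about $n^{1/2}$, $n^{1/3}$ and $n^{1/4}$.

In Section~\ref{sec:lower} we analyze arbitrary schedules. We prove in
\S\ref{ssec:short} that the numbers $s_r$ are thresholds: if $s$ is much
smaller than $s_r$, then almost $r+1$ sweeps are necessary. In
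\S\ref{ssec:long} we show that the binomial law does hold on time scales
longer than the time needed to cross the mesh. The main result, obtained by
putting Theorems~\ref{thm:upper} and~\ref{thm:lower} together, is that for all
$s\ge1$ and $T\ge n$,
\begin{equation}\label{eq:main}
  R(Cs)\le \beta(T/n,s)+\Lambda(s)+1,
  \qquad
  R(s)\ge \beta(T/n,Cs)+\Lambda(s)-C,
\end{equation}
where $C$ depends only on the dimension and the mesh constants, and
\begin{equation}\label{eq:Lambda}
  \Lambda(s)=\log_{d+1}\Big(1+\frac{d\log n}{\log 2s}\Big).
\end{equation}
The tradeoff is thereby known up to a constant factor in memory and an
\emph{additive} constant in the number of sweeps. For $T\approx n$ and a
large fixed integer $s$, it equals $\log_{d+1}\log n+O(1)$, whereas
$\beta(T,s)$ grows like $n^{1/s}$. In \S\ref{ssec:oracle} we show that the
lower bounds survive any encoding of the checkpoints if the cell updates are
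black boxes.

We close this section with the vocabulary of schedules. Let $X$ be a set of
$N\ge2$ \emph{cells} with a symmetric neighbor relation $\sim$ such that
$x\sim x$ for every $x$. A \emph{node} is a pair $(x,t)\in X\times\ZZ$. We
write $(y,t-1)\to(x,t)$ if $x\sim y$, and then call the first node a
\emph{predecessor} of the second, and the second a \emph{successor} of the
first. Nodes with a common $x$ form a \emph{column}, and nodes with a common
$t$ form a \emph{level}. The \emph{outflow boundary} $\partial U$ of a set
$U\subset X\times\ZZ$ consists of the nodes of $X\times\ZZ$ that are not in
$U$ but have a predecessor in $U$. A simulation of $T$ steps computes the
nodes of
\[
  V=X\times\{1,\dots,T\},\qquad W=|V|=NT .
\]
A \emph{schedule} is a finite sequence of moves acting on a subset of $V$,
called the \emph{memory}, which is empty at first. There are three kinds of
moves.
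\begin{itemize}
\item \emph{Evaluate} $v\in V$. This adds $v$ to the memory. It is allowed if
  all predecessors of $v$ in $V$ are in memory.
\item \emph{Discard} a node from the memory.
\item \emph{Reverse} $v\in V$. This is allowed if $v$ and its predecessors in
  $V$ are in memory and all its successors in $V$ have been reversed.
\end{itemize}
Every node of $V$ must be reversed exactly once. The \emph{cost} of a
schedule, or its number of \emph{sweeps}, is its number of evaluations divided
by $W$. Finally, $R(s)$ is the least cost of a schedule whose memory never
holds more than $sN$ nodes, and $R(s)=\infty$ if there is no such schedule.

\section{A model problem for checkpointing}\label{sec:model}

Here we explain how a schedule computes an adjoint, and state our assumptions
on the mesh.

\subsection{An explicit scheme and its adjoint}

An explicit scheme assigns to each $v\in V$ a vector of fixed length by a rule
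\[
  u_v=F_v\big((u_w)_{w\to v}\big),
\]
where $F_v$ is differentiable. The initial data on level $0$, and any
coefficients, are available at all times. For an objective
$J=\sum_{v\in V}J_v(u_v)$, the adjoint variables satisfy
\[
  \lambda_v=\nabla J_v(u_v)+\sum_{w\in V:\,v\to w}
  \Big(\frac{\partial F_w}{\partial u_v}\Big)^{\!\top}\lambda_w .
\]
Evaluating $v$ means applying $F_v$. Reversing $v$ means completing
$\lambda_v$ by adding $\nabla J_v(u_v)$, and passing its contributions to the
predecessors of $v$ and to the gradient with respect to the data. Thus every
schedule computes the exact discrete gradient. The next lemma shows that at
most $2N$ partial sums for the $\lambda_v$ are open at any time, which is why
only forward values are counted as memory.

\begin{lemma}\label{lem:front}
At any moment of a schedule, the set $U\subset V$ of nodes not yet reversed
satisfies $|\partial U|\le2N$, and at most $2N$ nodes of $U$ have a successor
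outside $U$.
\end{lemma}
\begin{proof}
The predecessors in $V$ of a node of $U$ belong to $U$. Hence
$U=\{(x,t):1\le t\le\theta(x)\}$ for a front $\theta:X\to\{0,\dots,T\}$ with
$|\theta(x)-\theta(y)|\le1$ whenever $x\sim y$. If $(y,t)\in U$ has the
successor $(x,t+1)\notin U$, then $\theta(x)\le t\le\theta(y)$. This leaves at
most two values of $t$ for a given $x$, and at most two for a given $y$.
\end{proof}

\subsection{Assumptions on the mesh}

For $Y\subset X$, let $Y^+\supset Y$ be the set of all neighbors of cells of
$Y$. We assume that there are an integer $d\ge1$, constants $\mu\ge1$ and
$0<\gamma\le1$, a number $n>1$, and a map
$\xi=(\xi_1,\dots,\xi_d):X\to\RR^d$ such that
\begin{subequations}\label{eq:mesh}
\begin{align}
  \|\xi(x)-\xi(y)\|_\infty&\le1 &&\text{if } x\sim y,\label{eq:local}\\
  \big|\{x:\xi(x)\in z+[0,1)^d\}\big|&\le\mu &&\text{for all } z\in\RR^d,\label{eq:dense}\\
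  |Y^+\setminus Y|&\ge\gamma|Y|^{1-1/d} &&\text{if } 1\le|Y|\le N/2,\label{eq:iso}\\
  n^d\le N&\le\mu n^d, && T\ge n.\label{eq:size}
\end{align}
\end{subequations}
By \eqref{eq:local} and \eqref{eq:dense}, a cell has at most $3^d\mu$
neighbors. The letter $C$ denotes constants that depend only on $d$, $\mu$ and
$\gamma$, and $a\lesssim b$ means $a\le Cb$. We put $D=d+1$ and
\begin{equation}\label{eq:g}
  g(h)=h\min(1,h/n)^d,\qquad h>0 .
\end{equation}
Up to a constant, $Ng(h)$ is the number of nodes in a spacetime cube of side
$h$, once the cube is clipped to the spatial domain.

\subsection{Examples}

\begin{example}[Finite volume and discontinuous Galerkin methods]
Let $X$ be a conforming, shape regular, quasi-uniform simplicial mesh of size
$\eta$ of a bounded connected Lipschitz domain $\Omega\subset\RR^d$. Two cells
are neighbors if they coincide or share a facet. Each stage of an explicit
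Runge--Kutta method is one level, and $u_v$ holds the coefficients and stage
registers of one cell. Let $\xi(x)$ be the barycenter of $x$ divided by
$2\eta$. Then \eqref{eq:local} and \eqref{eq:dense} hold. The relative
isoperimetric inequality bounds the perimeter in $\Omega$ of a set
$E\subset\Omega$ from below by a multiple of
$\min(|E|,|\Omega\setminus E|)^{1-1/d}$. Applied to the union of the cells of
$Y$, it gives \eqref{eq:iso}. For a fixed final time, a CFL condition makes
$T$ at least proportional to $N^{1/d}$, so \eqref{eq:size} holds with
$n=\min(T,N^{1/d})$.
\end{example}

\begin{example}[Finite differences]
The same argument applies to a Cartesian grid in a box, with any symmetric
stencil of fixed width that contains the nearest neighbors. For periodic
boundary conditions, one first folds each periodic coordinate onto an
interval, which changes $\mu$ by a bounded factor.
\end{example}

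\section{Analysis of tiled schedules}\label{sec:upper}

This section contains the upper bounds. They do not use \eqref{eq:iso}.

\subsection{Preliminary observations}

Set $\xi_0=0$. For $h\ge1$, define the \emph{tile index}
\[
  \kappa_h(x,t)=\Big(\Big\lfloor\frac{t+\xi_i(x)}{h}\Big\rfloor\Big)_{i=0,\dots,d}\in\ZZ^{D}.
\]
We say that a set $B\subset V$ \emph{has height} $h$ if the times of its nodes
lie in an interval of length $h$ and it meets at most $3^d\mu Ng(h)/h$
columns. If $h\ge n$, any union of at most $h+1$ consecutive levels has
height~$h$.

\begin{lemma}\label{lem:tiles}
Let $1\le h'\le h$.
\begin{enumerate}
\item If $v\to w$, then $\kappa_h(v)\le\kappa_h(w)$ in every component.
\item A subset of $V$ on which $\kappa_h$ is constant has height $h$.
\item If $B$ has height $h$, then $|B|\lesssim Ng(h)$, and at most
  $CNg(h)/h'$ nodes of $B$ have a successor with a different value of
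  $\kappa_{h'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:local}, the quantity $t+\xi_i(x)$ increases by an amount in
$[0,2]$ from a node to any of its successors. This gives (1).

If $\kappa_h$ is constant on a set, then $t$ and each $t+\xi_i(x)$ range over
half-open intervals of length $h$. So $\xi(x)$ lies in an open cube of side
$2h$, which is covered by at most $(3h)^d$ unit cubes. By \eqref{eq:dense},
the set meets at most $3^d\mu\min(N,h^d)$ columns. Since
$\min(N,h^d)\le Ng(h)/h$, we obtain (2).

In (3), each column contains at most $2h$ nodes of $B$, which bounds $|B|$.
Suppose $(y,t)\in B$ has a successor with a different $\kappa_{h'}$. Then
$t+\xi_i(y)\in[kh'-2,kh')$ for some $i$ and some integer $k$. For fixed $y$
and $i$, there are at most $(h+2)/h'+1\le4h/h'$ possible values of $k$, and
each allows at most two values of $t$. Hence each column contains at most
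$8Dh/h'$ such nodes.
\end{proof}

\subsection{Nested tilings}

Fix $q\ge1$ and heights $h_0\ge h_1\ge\dots\ge h_q=1$. A set $B\subset V$ of
unreversed nodes is \emph{ready} if its predecessors in $V\setminus B$ are
held in memory and its successors in $V\setminus B$ have been reversed.

\begin{definition}[Tiled reversal: $\Rev_j$]\label{def:rev}
Let $B$ be ready. The procedure $\Rev_{q-1}(B)$ evaluates and holds all nodes
of $B$ in order of increasing time, and then reverses them in order of
decreasing time. For $j<q-1$, the procedure $\Rev_j(B)$ has two steps.
\begin{enumerate}
\item Evaluate $B$ level by level. Hold the nodes that have a successor with a
  different value of $\kappa_{h_{j+1}}$. Release each of the other nodes as
  soon as the next level is complete.
\item Partition $B$ according to the value of $\kappa_{h_{j+1}}$, and apply
  $\Rev_{j+1}$ to the parts in decreasing lexicographic order of this value.
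\end{enumerate}
A procedure releases what it holds when it ends. A node is discarded when no
active procedure holds it.
\end{definition}

\begin{lemma}[Cost of a nested tiling]\label{lem:nested}
If $B$ is ready and has height $h_0$, then $\Rev_0(B)$ reverses $B$ by allowed
moves and evaluates each node of $B$ exactly $q$ times. The number of nodes of
$B$ in memory never exceeds
\[
  2N+CN\sum_{j=0}^{q-1}\frac{g(h_j)}{h_{j+1}} .
\]
\end{lemma}
\begin{proof}
Consider a call $\Rev_j(B')$ on a ready set, and one of the parts $B''$ in its
second step. A predecessor of $B''$ in $B'\setminus B''$ has a successor with
a different tile index, so it is held. A successor of $B''$ in
$B'\setminus B''$ has a lexicographically larger index by
Lemma~\ref{lem:tiles}(1), so it is reversed before $B''$ is treated. Thus
$B''$ is ready when its turn comes, and by induction all moves are allowed.
Each node is evaluated once at each depth $j=0,\dots,q-1$.

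At most one call of each depth $j$ is active at a time, and its argument has
height $h_j$ by Lemma~\ref{lem:tiles}(2). By Lemma~\ref{lem:tiles}(3) it holds
at most $CNg(h_j)/h_{j+1}$ nodes. This includes the case $j=q-1$, since
$h_q=1$. The evaluation in progress needs two more levels.
\end{proof}

\subsection{A fixed number of sweeps}

It is natural to choose heights that make the terms of the sum in
Lemma~\ref{lem:nested} equal.

\begin{definition}[Thresholds: $s_r$]\label{def:sr}
For an integer $r\ge1$, let $s_r$ be the number $\sigma$ for which the
sequence $\hat h_0=T$, $\hat h_{j+1}=g(\hat h_j)/\sigma$ satisfies
$\hat h_r=1$.
\end{definition}

As a function of $\sigma$, the number $\hat h_r$ is continuous and strictly
decreasing. It equals $T$ for $\sigma=1$ and is at most $1$ for $\sigma=T$. So
$s_r$ is well defined, $1\le s_r\le T$, and the $\hat h_j$ are nonincreasing.

\begin{theorem}[Memory sufficient for $r$ sweeps]\label{thm:rupper}
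For every $r\ge1$ we have $R(Crs_r)\le r$. The thresholds are given by
\begin{equation}\label{eq:sr}
  s_r=\min_{1\le j\le r}\Big[n\,(T/n)^{D^{r-j}}\Big]^{1/a_j},
  \qquad a_j=jD^{r-j}+\frac{D^{r-j}-1}{d}.
\end{equation}
In particular, $s_r=n^{d/(D^r-1)}$ when $T=n$.
\end{theorem}
\begin{proof}
The first claim is Lemma~\ref{lem:nested} with $B=V$, $q=r$ and
$h_j=\hat h_j$. For \eqref{eq:sr}, let $\sigma\ge1$ and $z_i=\hat h_i/n$. Then
$z_{i+1}=\min(z_i,z_i^D)/\sigma$. This sequence is nonincreasing and starts at
$T/n\ge1$. Hence, for some $j\ge1$, the minimum is attained by $z_i$ in the
first $j$ steps and by $z_i^D$ in the others, which gives
$z_r=(T/n)^{D^{r-j}}\sigma^{-a_j}$. For every other $j$ the same expression is
an upper bound for $z_r$. So $z_r\le1/n$ exactly when $\sigma$ is at least the
right hand side of \eqref{eq:sr}. When $T=n$ we have $z_i\le1$ throughout, so
we may take $j=1$, and $a_1=(D^r-1)/d$.
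\end{proof}

\subsection{A prescribed amount of memory}

When the depth of the nesting is unbounded, we want the sum in
Lemma~\ref{lem:nested} to be a geometric series. The next lemma provides such
heights, along with a companion sequence for the lower bound.

\begin{lemma}\label{lem:heights}
Let $s\ge1$ and $h_j^\pm=2^{\pm j}\,n\,(2s)^{-(D^j-1)/d}$ for $j\ge0$. Both
sequences start at $n$ and are nonincreasing, and
\[
  \sum_{j\ge0}\frac{g(h_j^-)}{h_{j+1}^-}\le8s,
  \qquad
  \sum_{j\ge0}\frac{h_{j+1}^+}{g(h_j^+)}\le\frac2s .
\]
Moreover, $h_j^-\le1$ if $j\ge\Lambda(s)$, and $h_j^+\ge1$ if
$j\le\Lambda(s)$.
\end{lemma}
\begin{proof}
We have $h^\pm_{j+1}/h^\pm_j=2^{\pm1}(2s)^{-D^j}\le1$. Since
$g(h)=n(h/n)^D$ for $h\le n$, it follows that
$g(h_j^\pm)/h_{j+1}^\pm=2s\cdot2^{\pm(dj-1)}$, and
$\sum_{j\ge0}2^{1-dj}\le4$. Finally, by \eqref{eq:Lambda}, $\Lambda(s)$ is the
real value of $j$ at which $(2s)^{(D^j-1)/d}=n$.
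\end{proof}

\begin{theorem}[Upper bound]\label{thm:upper}
For all $s\ge1$, we have $R(Cs)\le\beta(T/n,s)+\Lambda(s)+1$.
\end{theorem}
\begin{proof}
Cut $V$ into at most $\lceil T/n\rceil$ slabs of at most $\lceil n\rceil$
consecutive levels. Each slab has height $n$. Let $q$ be the first index with
$h_q^-\le1$, so that $1\le q\le\Lambda(s)+1$. We use the heights
$h_0^-,\dots,h_{q-1}^-,1$. By Lemmas~\ref{lem:nested} and~\ref{lem:heights},
$\Rev_0$ reverses a ready slab in $q$ sweeps of that slab, holding at most
$CsN$ nodes.

We treat the slabs by the binomial recursion of~\cite{Gri92}. Consider a run
of at most $\binom{c+r}{r}$ consecutive slabs whose union is ready. We claim
that it can be reversed with at most $c$ further stored levels and at most $r$
passes through each slab, apart from the calls of $\Rev_0$. For a single slab,
call $\Rev_0$. Otherwise $c,r\ge1$, and the run splits into a nonempty earlier
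part of at most $\binom{c+r-1}{r-1}$ slabs and a nonempty later part of at
most $\binom{c-1+r}{r}$ slabs. Pass through the earlier part and store its
last level. Treat the later part with the parameters $(c-1,r)$, discard the
stored level, and treat the earlier part with $(c,r-1)$. This proves the claim
by induction. The theorem follows with $c=\lfloor s\rfloor$ and
$r=\beta(T/n,s)$.
\end{proof}

\section{Analysis of arbitrary schedules}\label{sec:lower}

We now fix $s\ge1$ and any schedule whose memory holds at most $sN$ nodes.

\subsection{Preliminary observations}\label{ssec:prelim}

For $1\le\tau\le W$, \emph{stage} $\tau$ consists of the moves after the
$(\tau-1)$st reversal, up to and including the $\tau$th. Let $\pi(v)$ be the
stage in which $v$ is reversed. An evaluation of $v$ in a stage
$\tau\le\pi(v)$ is said to have \emph{lead}
\[
  \pi(v)-\tau+1 .
\]
Later evaluations of $v$ will be ignored. Our arguments use the memory bound
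only at the starts of stages, and they do not use that the predecessors of $v$
are in memory when $v$ is reversed. This will matter in \S\ref{ssec:oracle}.

\begin{lemma}[Isoperimetry in spacetime]\label{lem:iso}
If $h>0$ and $U\subset X\times\ZZ$ satisfies $|U|\le2Ng(h)$, then
$|U|\lesssim h\,|\partial U|$.
\end{lemma}
\begin{proof}
Assume $U\neq\emptyset$. Let $U_t=\{x:(x,t)\in U\}$ and $M=\max_t|U_t|$. Every
column that meets $U$ also meets $\partial U$, so $|\partial U|\ge M$. If
$M>N/2$, then $|U|\le2Nh\le4h|\partial U|$. Otherwise, since
$\sum_t|U_{t+1}|=\sum_t|U_t|$, assumption \eqref{eq:iso} gives
\[
  |\partial U|=\sum_t|U_t^+\setminus U_{t+1}|
  \ge\sum_t\big(|U_t^+|-|U_t|\big)
  \ge\gamma M^{-1/d}|U|\ge\gamma|\partial U|^{-1/d}|U| .
\]
Hence $|U|^{d/D}\lesssim|\partial U|$. By \eqref{eq:g} and \eqref{eq:size} we
also have $|U|\le2\mu h^D$, that is, $|U|^{1/D}\lesssim h$. Multiplying the
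two bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem:diam}
There is an integer $\delta$ with $n\le\delta\lesssim n$ such that
\[
  N(T-t-\delta)<\pi(x,t)\le N(T-t+\delta)\qquad\text{for all }(x,t)\in V.
\]
\end{lemma}
\begin{proof}
Let $b_k$ be the number of cells within graph distance $k$ of a given cell. As
long as $b_k\le N/2$, \eqref{eq:iso} and the concavity of
$z\mapsto(1+z)^{1/d}$ on $[0,1]$ give
\[
  b_{k+1}^{1/d}\ge b_k^{1/d}\big(1+\gamma b_k^{-1/d}\big)^{1/d}
  \ge b_k^{1/d}+(2^{1/d}-1)\gamma .
\]
So every ball of radius $Cn$ contains more than half of the cells, and any two
such balls meet. We may thus take $\delta$ at least as large as the diameter
of $X$, with $n\le\delta\lesssim n$. Then there is a directed path from
$(x,t)$ to every node with time at least $t+\delta$, and all such nodes of $V$
are reversed before $(x,t)$. Likewise, all nodes of $V$ with time at most
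$t-\delta$ are reversed after it. Counting these nodes gives the two bounds.
\end{proof}

\subsection{Evaluations at one scale}\label{ssec:short}

The next lemma is the key step. It says that, whatever is in memory at a given
moment, few nodes can wait for their next evaluation until shortly before they
are reversed.

\begin{lemma}\label{lem:window}
Let $I$ be an interval of stages, let $P$ be the memory at its start, and let
$h\ge1$. Of the nodes reversed in $I$, all but at most $Ch(|P|+N)$ have an
evaluation in $I$ with lead greater than $Ng(h)$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of nodes that are reversed in $I$ and are not in $P$. Each
$v\in Y$ is evaluated in $I$. Let $f(v)\le\pi(v)$ be the first stage of $I$ in
which this happens. If $v,w\in Y$ and $v\to w$, then $v$ must be in memory
when $w$ is evaluated. Therefore
\begin{equation}\label{eq:nest}
  f(v)\le f(w)\le\pi(w)<\pi(v).
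\end{equation}
Put $a=\lfloor Ng(h)\rfloor$, which is at least $1$ by \eqref{eq:size}. For
$i\in\ZZ$ define
\[
  U_i=\{v\in Y:\ ia<f(v)\le\pi(v)\le(i+2)a\}.
\]
If $v\in Y$ has no evaluation in $I$ with lead greater than $Ng(h)$, then
$\pi(v)-f(v)<a$, so $v$ lies in some $U_i$. No node lies in more than two of
these sets. Since $\pi$ is injective, $|U_i|\le2a$, and Lemma~\ref{lem:iso}
applies to each $U_i$.

Let $U$ be the set of nodes that are unreversed at the start of $I$. We claim
that
\[
  \partial U_i\subset P\cup\partial U .
\]
Indeed, let $v\in U_i$ and $v\to w\notin U_i$. By \eqref{eq:nest},
$w\notin Y$. If $w\in U$, then $w$ is reversed in $I$, because it is reversed
before $v$. In this case $w\in P$. If $w\notin U$, then $w\in\partial U$.

A node has at most $3^d\mu$ predecessors, so it lies in $\partial U_i$ for at
most $2\cdot3^d\mu$ indices $i$. Using Lemmas~\ref{lem:iso}
and~\ref{lem:front},
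\[
  \sum_i|U_i|\lesssim h\sum_i|\partial U_i|\lesssim h\,(|P|+2N).
\]
The only other exceptional nodes are those of $P$.
\end{proof}

The following bound should be compared with Lemma~\ref{lem:nested}, in which
the reciprocals of the same ratios appear.

\begin{lemma}[Adding the scales]\label{lem:scales}
Let $q\ge0$ and $T\ge h_0\ge h_1\ge\dots\ge h_q\ge1$. The number of
evaluations with lead at most $Ng(h_0)$ is at least
\[
  W\Big(q-Cs\sum_{j=0}^{q-1}\frac{h_{j+1}}{g(h_j)}\Big).
\]
The number of evaluations with greater lead is at least $W(1-Ch_0/T)$.
\end{lemma}
\begin{proof}
Let $A_j=Ng(h_j)$, so that $W\ge A_0\ge\dots\ge A_q\ge1$. Fix $j<q$ and cut
the stages into intervals of at most $\lfloor A_j\rfloor$ stages each, using
no more than $3W/A_j$ intervals. If a node is evaluated and then reversed
within one interval, that evaluation has lead at most $A_j$. Apply
Lemma~\ref{lem:window} to each interval with $h=h_{j+1}$. We find that all but
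\[
  \frac{3W}{A_j}\,Ch_{j+1}(s+1)N\lesssim Ws\,\frac{h_{j+1}}{g(h_j)}
\]
nodes of $V$ have an evaluation with lead in $(A_{j+1},A_j]$. These ranges are
disjoint for different $j$, so summation gives the first claim. For the
second, apply Lemma~\ref{lem:window} with $h=h_0$ to the interval of all
stages, for which $P$ is empty.
\end{proof}

\begin{theorem}[Memory necessary for $r$ sweeps]\label{thm:rlower}
Let $r\ge1$ be an integer and $0<\varepsilon\le1$. If
$1\le s\le\varepsilon^{d+2}s_r/r$, then
\[
  R(s)\ge r+1-C\varepsilon .
\]
\end{theorem}
\begin{proof}
Since $s_r\le T$, the hypothesis implies $\varepsilon T\ge1$. Let $\hat h_j$
be as in Definition~\ref{def:sr}, and put $h_j=\max(1,\varepsilon\hat h_j)$
for $0\le j\le r$. Then $h_0=\varepsilon T$, $h_j\le\hat h_j$, and
$g(h_j)\ge\varepsilon^Dg(\hat h_j)$. Hence
$h_{j+1}/g(h_j)\le\varepsilon^{-D}/s_r$. Adding the two counts of
Lemma~\ref{lem:scales}, we see that the cost is at least
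$r+1-C\varepsilon-Crs\varepsilon^{-D}/s_r$, and
$rs\varepsilon^{-D}/s_r\le\varepsilon$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:rupper} and~\ref{thm:rlower} show that $R$ is asymptotically
a staircase. For fixed $r$, along any sequence of problems with
$s/s_{r+1}\to\infty$ and $s/s_r\to0$, the optimal cost tends to $r+1$.
\end{remark}

\subsection{Evaluations with long leads}\label{ssec:long}

Lemma~\ref{lem:scales} allows each scale to use the entire memory. When $T$ is
much larger than $n$, many scales compete for it, and we need another argument
to capture this. We shall extract a binary tree from each column. For
schedules of a chain, such trees underlie the binomial
law~\cite{GW00,GPR96}. Here a single column obeys no useful memory bound, so
we need an inequality that can be averaged over the columns.

Let $\delta$ be as in Lemma~\ref{lem:diam} and suppose that $T\ge3\delta$. Fix
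a cell $x$ and an offset $a\in\{1,\dots,3\delta\}$. Let
$t_k=a+3\delta(k-1)$, $k=1,\dots,m$, be the terms of this progression that do
not exceed $T$, and put $w_k=(x,t_k)$. For $k<m$, \emph{phase} $k$ consists of
the stages $\tau$ with
\[
  N(T-t_k-2\delta)<\tau\le N(T-t_k+\delta),
\]
and phase $m$ consists of all stages $\tau\le N(T-t_m+\delta)$. The phases
follow one another in the order $m,m-1,\dots,1$, and they do not depend on
$x$. By Lemma~\ref{lem:diam}, $w_k$ is reversed in phase $k$, and any
evaluation of $w_k$ in a phase $l>k$ has lead greater than $N\delta$. Let
$e_k$ be the number of evaluations of $w_k$ with lead greater than $N\delta$.
Let $p_k$ be the number of nodes of column $x$ in memory at the start of
phase~$k$.

\begin{lemma}\label{lem:kraft}
For all $0<y<1$,
\[
  m\log m\le\log\frac1y\,\sum_{k=1}^m(1+p_k)+\log\frac1{1-y}\,\sum_{k=1}^m(1+e_k).
\]
\end{lemma}
\begin{proof}
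Consider the pairs $(i,l)$ with $0\le i\le l$ and $1\le l\le m$. Call $(i,l)$
\emph{stored} if $i=0$, or if some node $(x,t)$ with $t_i\le t<t_i+3\delta$ is
in memory at the start of phase $l$. Call it \emph{computed} if $i\ge1$ and
$w_i$ is evaluated in phase $l$. Call it \emph{live} if it is stored or
computed.

A node that is in memory at some moment of a phase was either there at the
start of the phase, or was evaluated during it. In the latter case the node
just below it in its column, if it belongs to $V$, was also in memory during
that phase. Following the column downward in this way, we obtain three facts.
\begin{itemize}
\item Every pair $(k,k)$ is live.
\item If $(i,l)$ is computed, then $(i-1,l)$ is live.
\item If $(i,l)$ is stored and $l<m$, then $(i,l+1)$ is live.
\end{itemize}
The memory is empty at the start of phase $m$, so $(0,m)$ is the only stored
pair with $l=m$. We may therefore give each live pair $(i,l)\ne(0,m)$ a live
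parent, namely $(i,l+1)$ if $(i,l)$ is stored, and $(i-1,l)$ otherwise.

Let $\Gamma_k$ be the resulting path from the root $(0,m)$ to $(k,k)$. Each of
its steps either \emph{rises}, increasing $i$ by one and arriving at a
computed pair, or \emph{waits}, decreasing $l$ by one and arriving at a stored
pair. All these paths have $m$ steps, and they form a tree with $m$ leaves. A
\emph{fork} is a pair with two children in this tree. Two paths that part at a
fork never meet again, so the one that rises there keeps the larger $i$ after
every further step. It therefore ends at the leaf with the larger index.

Let $\alpha_k$ and $\omega_k$ be the numbers of forks at which $\Gamma_k$
rises and waits, respectively. Then $\alpha_1=\omega_m=0$. Every fork $(i,l)$
on $\Gamma_k$ has $i\le k\le l$, and the branches that leave $\Gamma_k$ at
different forks are disjoint. At a fork where $\Gamma_k$ rises, a path to a
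leaf $k'<k$ branches off. This path must wait from phase $k$ to phase $k-1$,
arriving at a stored pair $(i',k-1)$ of its branch. At a fork where $\Gamma_k$
waits, a path to a leaf $k'>k$ branches off. This path must rise from $k$ to
$k+1$, arriving at a computed pair $(k+1,l')$ of its branch, with $l'\ge k+1$.
Counting these pairs, we get
\begin{equation}\label{eq:forks}
  \alpha_k\le1+p_{k-1}\quad(k>1),\qquad \omega_k\le1+e_{k+1}\quad(k<m).
\end{equation}

Now walk from the root to a leaf, rising at each fork with probability $y$.
This shows that $\sum_ky^{\alpha_k}(1-y)^{\omega_k}=1$. The geometric mean of
the $m$ terms is thus at most $1/m$. Taking logarithms and using
\eqref{eq:forks} completes the proof.
\end{proof}

\begin{lemma}\label{lem:long}
At least $W(\beta(T/n,Cs)-2)$ evaluations have lead greater than $N\delta$.
\end{lemma}
\begin{proof}
Let $eW$ be the number of these evaluations. Put $r=\lceil1+e\rceil$,
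$c=\lceil1+s\rceil$, and $m_0=\max(1,\lfloor T/(3\delta)\rfloor)$. We first
show that
\begin{equation}\label{eq:entropy}
  m_0\le(1+r/c)^c\,(1+c/r)^r .
\end{equation}
This is trivial if $T<3\delta$. Otherwise, sum the inequality of
Lemma~\ref{lem:kraft} over all $x$ and $a$. Every node of $V$ occurs exactly
once as some $w_k$, so the numbers $m\ge m_0$ add up to $W$ and the $e_k$ add
up to $eW$. There are $T$ pairs $(a,k)$, and for each of them the sum of $p_k$
over $x$ is at most $sN$. Hence
\[
  \log m_0\le(1+s)\log\frac1y+(1+e)\log\frac1{1-y},
\]
and $y=c/(c+r)$ gives \eqref{eq:entropy}.

Let $k=\min(r,c)$ and $K=\max(r,c)$. The right hand side of
\eqref{eq:entropy} equals $(1+k/K)^K(1+K/k)^k$, which is at most
$3^k\binom{r+c}{r}$. For integers $c_2\ge c_1\ge0$,
\begin{equation}\label{eq:ratio}
  \binom{r+c_2}{r}\Big/\binom{r+c_1}{r}=\prod_{j=1}^r\frac{c_2+j}{c_1+j}.
\end{equation}
If $c_1=c$ and $c_2=5c$, the first $k$ factors are at least $3$. So
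$m_0\le\binom{r+5c}{r}$. Next, $T/n\le Lm_0$ for an integer $L\lesssim1$,
because $\delta\lesssim n$. Using only the first factor in \eqref{eq:ratio},
with $c_1=5c$ and $c_2=L(5c+1)\lesssim s$, we obtain
$T/n\le\binom{r+c_2}{r}$. Thus $\beta(T/n,Cs)\le r\le e+2$.
\end{proof}

\subsection{Global lower bound}

\begin{theorem}[Lower bound]\label{thm:lower}
For all $s\ge1$, we have $R(s)\ge\beta(T/n,Cs)+\Lambda(s)-C$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:scales} with $q=\lfloor\Lambda(s)\rfloor$ and the heights
$h_j^+$ of Lemma~\ref{lem:heights}. It shows that at least $W(\Lambda(s)-C)$
evaluations have lead at most $Ng(n)=Nn\le N\delta$. These are distinct from
the evaluations counted in Lemma~\ref{lem:long}.
\end{proof}

Together with Theorem~\ref{thm:upper}, this proves \eqref{eq:main}. For
hyperbolic problems with a fixed final time, the result takes a simpler form.

\begin{corollary}\label{cor:loglog}
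There is a constant $C_0$, depending only on $d$, $\mu$ and $\gamma$, such
that if $T\le Kn$ and $s\ge C_0$, then $|R(s)-\Lambda(s)|\le K+C$. In
particular, for fixed $K$ and fixed $s\ge C_0$,
\[
  R(s)=\log_{d+1}\log n+O(1)\qquad\text{as }n\to\infty .
\]
\end{corollary}
\begin{proof}
Let $C_0\ge1$ be the constant of Theorem~\ref{thm:upper}, and apply that
theorem with $s/C_0$ in place of $s$. We have
$\beta(T/n,s/C_0)\le\beta(K,1)\le K$. Also
$\Lambda(s/C_0)\le\Lambda(s)+C$, because $\log(2s)/\log(2s/C_0)$ is bounded
for $s\ge C_0$. The lower bound is Theorem~\ref{thm:lower}.
\end{proof}

Thus a number of sweeps that is bounded independently of $n$ is possible if
and only if $s$ grows at least like a positive power of $n$.

\begin{remark}
Lemmas~\ref{lem:window} and~\ref{lem:scales} use the graph only through its
bounded degree, the bound $|\partial U|\lesssim N$ of Lemma~\ref{lem:front},
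and Lemma~\ref{lem:iso}. These properties also hold, with $d=1$ and $N=T=n$,
for an $n\times n$ alignment table, where $(i,j)$ has the successors
$(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$. Indeed, the outflow boundary of the
unreversed set has at most one node on each diagonal. Moreover,
$|U|\le|\partial U|^2$ for every finite $U$, since $\partial U$ meets every
row and every column that $U$ meets. Hence supplying such a table to a
backward pass with $O(n)$ stored entries takes at least
$n^2(\log_2\log n-O(1))$ evaluations. This is the order of the overhead
in~\cite{Cha94,Cha98}.
\end{remark}

\subsection{Encoded checkpoints}\label{ssec:oracle}

A schedule stores only values of nodes. One might hope to do better by storing
sums of values, or other encodings. For black box updates this does not help.
The proof uses the technique of~\cite{DNW05,DKW11} for converting a program
into a pebbling.

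Let the values $u_v$ be strings of $b$ bits, fix the initial data, and let the
$F_v$ be independent, uniformly random functions. Consider a deterministic
program that accesses the $F_v$ only by queries. It makes at most $Q\ge W$
queries and $W$ outputs, and after each output it is in one of at most
$2^{sNb}$ states. A run \emph{succeeds} if it outputs all pairs $(v,u_v)$,
$v\in V$, each node coming after its successors.

\begin{proposition}\label{prop:oracle}
Suppose $2^{b/2}\ge4Q^3$. Outside an event of probability at most $2^{1-b/2}$,
the number of queries of a successful run, divided by $W$, obeys the lower
bounds for $R(3s)$ given by Theorems~\ref{thm:rlower} and~\ref{thm:lower}.
\end{proposition}
\begin{proof}
A query to $F_v$ is \emph{correct} if its argument is $(u_w)_{w\to v}$. A node
$v\in V$ is \emph{used} when it is output, or when a correct query is made for
one of its successors. It is \emph{owed} at a given moment if it is used
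later, with no correct query to $F_v$ in between.

Suppose that $k$ nodes are owed at the start of a successful run, or just
after one of its outputs. Form a hint that consists of the state of the
program and, for each of these nodes, its name, the position of its next use,
and the position of its next correct query, if any. For each state there are
at most $(4Q^3)^k\le2^{kb/2}$ hints. Given the hint, we can continue the run
and read each of the $k$ values at its next use. We answer the subsequent
correct query for that node, and any repetition of it, with the value read.
Afterward we compute all the other $u_v$ level by level. This identifies $k$
distinct entries of the random tables, with their values, without querying
them. For a fixed hint, the probability of achieving this is at most
$2^{-kb}$.

Now take a union bound over the hints. There is only one initial state, so the
probability that a run succeeds with some node owed at the start is at most
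$2^{-b/2}$. With $k=\lceil2sN\rceil+1$, the probability that it succeeds with
$k$ nodes owed after some output is at most $2^{sNb-kb/2}\le2^{-b/2}$.

Outside these events, we turn a successful run into a sequence of moves.
Evaluate $v$ at each correct query to $F_v$, and reverse $v$ when it is
output. After each such move, discard all nodes that are not owed. Since
nothing is owed at the start, every node is in memory whenever it is used. At
the start of each stage the memory holds at most $\lceil2sN\rceil+1\le3sN$
nodes. As noted in \S\ref{ssec:prelim}, this is all that the two theorems
require.
\end{proof}

\section{Conclusion}

We have determined the cost of reversing an explicit scheme on a quasi-uniform
mesh, for all $T\ge n$, up to a constant factor in memory and an additive
constant in the number of sweeps (Theorems~\ref{thm:upper}
and~\ref{thm:lower}). The binomial law governs the time scales above the
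crossing time of the mesh. Below it, locality reduces the cost to the doubly
logarithmic term $\Lambda(s)$, which no schedule can avoid. For a bounded
number of sweeps, the optimal cost is asymptotically a staircase with jumps at
the thresholds \eqref{eq:sr} (Theorems~\ref{thm:rupper}
and~\ref{thm:rlower}).

As in the theory for chains, we have counted evaluations only. We have not
optimized the constants, and the mesh sizes at which tiled schedules pay off
in practice remain to be found by experiment. The lower bounds do not apply to
methods that exploit the particular form of the updates, such as running a
reversible scheme backward, or that accept the error of lossy
compression~\cite{Kuk22}. Strongly graded meshes violate \eqref{eq:mesh}, and
we leave the optimal tradeoff for them open.

\end{document}
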